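\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\Om}{\mathcal{O}_{\mathrm{m}}}
\newcommand{\BA}{\mathbf{A}}\newcommand{\BB}{\mathbf{B}}\newcommand{\BD}{\mathbf{D}}
\newcommand{\BE}{\mathbf{E}}\newcommand{\BF}{\mathbf{F}}\newcommand{\BG}{\mathbf{G}}
\newcommand{\BH}{\mathbf{H}}\newcommand{\BI}{\mathbf{I}}\newcommand{\BJ}{\mathbf{J}}
\newcommand{\BL}{\mathbf{L}}\newcommand{\BP}{\mathbf{P}}\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}\newcommand{\BS}{\mathbf{S}}\newcommand{\BT}{\mathbf{T}}
\newcommand{\BU}{\mathbf{U}}\newcommand{\BV}{\mathbf{V}}\newcommand{\BW}{\mathbf{W}}
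\newcommand{\BX}{\mathbf{X}}\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\Ba}{\mathbf{a}}\newcommand{\Bd}{\mathbf{d}}\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bh}{\mathbf{h}}\newcommand{\Bn}{\mathbf{n}}\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Bq}{\mathbf{q}}\newcommand{\Br}{\mathbf{r}}\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}\newcommand{\Bw}{\mathbf{w}}\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\BPhi}{\boldsymbol{\Phi}}\newcommand{\BPsi}{\boldsymbol{\Psi}}
\newcommand{\BTheta}{\boldsymbol{\Theta}}\newcommand{\BDelta}{\boldsymbol{\Delta}}
\newcommand{\BOmega}{\boldsymbol{\Omega}}\newcommand{\BLambda}{\boldsymbol{\Lambda}}
\newcommand{\BGamma}{\boldsymbol{\Gamma}}\newcommand{\BXi}{\boldsymbol{\Xi}}
\newcommand{\Balpha}{\boldsymbol{\alpha}}\newcommand{\Bzeta}{\boldsymbol{\zeta}}
\newcommand{\Blambda}{\boldsymbol{\lambda}}\newcommand{\Bmu}{\boldsymbol{\mu}}
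\newcommand{\cD}{\mathcal{D}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}

\title{A Short Proof of the SINR Approximations for Decentralized MIMO Systems with LMMSE Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a decentralized massive multiple-input multiple-output (MIMO) system, each antenna cluster runs its own linear minimum mean-square error (LMMSE) receiver and the local estimates are fused linearly. Zhuang \textit{et al.} obtained deterministic approximations of the resulting signal-to-interference-and-noise ratio (SINR) for three fusion schemes, under general spatial correlation and imperfect channel state information (CSI). However, their derivation treats several families of resolvent functionals separately and draws on external stability and spectral confinement results. In this paper, we give a short, self-contained proof of their theorem, covering both the almost sure convergence and the $\BO(N^{-1})$ error of the mean for $N$ antennas. We first place all the functionals in the inverse of one block triangular matrix. We then exchange the users, one at a time, for deterministic matrices, chosen so that the last exchange produces the claimed approximation exactly. The error obeys a scalar recursion, and no perturbation analysis of the nonlinear fixed-point equations is needed. The only probabilistic results we import are two textbook Gaussian inequalities.
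\end{abstract}

\section{Introduction}
Decentralized baseband processing reduces the interconnection and computation costs of a large antenna array by splitting it into clusters that equalize independently. Jeon \textit{et al.} \cite{Jeon} analyzed this architecture for uncorrelated channels with perfect CSI. Zhuang \textit{et al.} \cite{Zhuang} allowed imperfect CSI and a different spatial correlation for every user, including correlation across clusters. Their main result, \cite[Theorem 1]{Zhuang}, approximates the SINR of three linear fusion schemes.

The difficulty is that the interference power contains the resolvents of two dependent Gram matrices, with a third dependent random matrix between them. In \cite{Zhuang}, four families of trace functionals are evaluated in turn with the Gaussian tools of \cite{HKLNP}, i.e., integration by parts and variance estimates. The resulting equations hold only approximately. Passing to their exact solutions relies on the stability analysis of \cite{KA} and on bounds for large inverse matrices as in \cite{KA,HLN}. The spectral confinement theorem of \cite{KA} is also invoked.

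Related results are available for a single Gram matrix. Wagner \textit{et al.} \cite{Wagner} approximated its resolvent when the columns have different covariances. Louart \cite{Louart} obtained rates by combining leave-one-out identities, successive replacement of classes of columns, and stability of the fixed point, and reached two-resolvent products through Cauchy's formula. Stark and D\"ornemann \cite{SD} treated two spectral parameters under a common covariance. In \cite{Unified}, one resolvent of a general Gaussian matrix was analyzed by Gaussian tools and a stability theory based on positive maps. The two-resolvent results in \cite{Louart,SD} concern one Gram matrix and a deterministic middle factor, so they do not cover the decentralized SINR. We know of no proof of \cite[Theorem 1]{Zhuang} other than the original one.

In this paper, we avoid deriving an approximate equation altogether. We start from the exact deterministic solution and turn it into the random matrix one user at a time. Each step multiplies the error by at most $1+\BO(N^{-1})$ and adds $\BO(N^{-1})$, and there are $\BO(N)$ steps. This argument uses neither symmetry nor positivity beyond a priori bounds. It therefore applies to a block triangular matrix whose inverse contains every functional we need.

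The ingredients have precedents. Adding rank-one terms sequentially goes back to Mar\v{c}enko and Pastur \cite{MP}. The closest earlier idea is that of Cheng and Montanari \cite{CM}, who interpolate between a deterministic and a random resolvent by adding identically distributed samples while lowering a scalar multiple of their covariance. Lindeberg's method \cite{Chatterjee} and random characteristics \cite{SW} are in the same spirit. The block triangular identity is classical \cite{Mathias}, and block matrices are a familiar route to two-resolvent approximations, e.g., \cite{DPR}. Bounding a linear equation by a positive map is also known, e.g., \cite{Unified}, as is the use of a calculus of equivalents \cite{DS}. What we add is the use of fixed matrix-valued replacements inside the triangular matrix, which gives the following.
\begin{itemize}
\item[1)] We prove \cite[Theorem 1]{Zhuang} in full. One recursion (Appendix \ref{App_Main}) replaces the four trace evaluations and the nonlinear stability analysis.
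\item[2)] We show that the limiting interference matrices are given by one linear equation, which also shows that they are well defined and uniformly positive definite.
\item[3)] We supply the inverse-moment bounds that are needed to take the mean of the SINR and are left implicit in \cite{Zhuang}.
\end{itemize}

Section \ref{Sec_Model} recalls the model, Section \ref{Sec_SINR} states the results, and Section \ref{Sec_Con} concludes. The proofs are in the appendices.

\textit{Notations:} We write $[M]=\{1,\ldots,M\}$ and $[M]_0=\{0\}\cup[M]$. The spectral (or Euclidean) norm is $\|\cdot\|$, the nuclear norm is $\|\BA\|_*=\sup_{\|\BP\|\le1}|\Tr\BP\BA|$, and $\preceq$ is the order of Hermitian matrices. The letters $c,C$ denote positive constants that may change between occurrences and depend neither on $N$ nor on user indices. All estimates are for sufficiently large $N$. For a random matrix, $\BT=\Om(a_N)$ means $\E\|\BT\|^p=\BO(a_N^p)$ for every $p\ge1$. By H\"older's inequality, $\Om(a_N)\Om(b_N)=\Om(a_Nb_N)$.

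\section{System Model}\label{Sec_Model}
\subsection{Channel Model}
We use the model of \cite{Zhuang}. Users $j\in[M]_0$ send unit-power symbols to $N$ antennas, which form $K$ clusters of sizes $N_1,\ldots,N_K$. The noise variance is $\sigma^2>0$. The part of a vector $\Bh_j$ that belongs to cluster $k$ is $\Bh_{jk}$, and $[\BA]_{[k,l]}$ is the corresponding $(k,l)$ block of a matrix.

Training provides $\Bh_j+\Bn_j$. Here, the channels $\Bh_j\sim\mathcal{CN}(\mathbf 0,\BR_j)$ and the noises $\Bn_j\sim\mathcal{CN}(\mathbf 0,\BD_{\tilde\sigma})$ are all independent, and $\BD_{\tilde\sigma}=\diag(\tilde\sigma_k^2\BI_{N_k};k\in[K])$ with $\tilde\sigma_k^2\ge0$. The stacked local channel estimates are
\begin{equation}
\widehat\Bh_j=\BD_{T,j}(\Bh_j+\Bn_j),\qquad
\BD_{T,j}=\diag\big([\BR_j]_{[k,k]}([\BR_j]_{[k,k]}+\tilde\sigma_k^2\BI)^{-1};k\in[K]\big).
\end{equation}
Thus $\widehat\Bh_j\sim\mathcal{CN}(\mathbf 0,\BPhi_j)$, and given $\widehat\Bh_j$ the channel has mean $\widetilde\Bh_j=\BV_j\widehat\Bh_j$ and covariance $\BW_j$, where
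\begin{equation}
\BPhi_j=\BD_{T,j}(\BD_{\tilde\sigma}+\BR_j)\BD_{T,j},\quad
\BV_j=\BR_j(\BD_{\tilde\sigma}+\BR_j)^{-1}\BD_{T,j}^{-1},\quad
\BW_j=\BR_j(\BD_{\tilde\sigma}+\BR_j)^{-1}\BD_{\tilde\sigma}.
\end{equation}
We set $\BW=\sum_{j=0}^M\BW_j$ and $\BD_W=\sum_{j=0}^M\BD_{T,j}\BD_{\tilde\sigma}$.

\subsection{Decentralized LMMSE Receiver and Linear Fusion}
To detect user $0$, cluster $k$ applies
\begin{equation}
\Br_k=\Big(\sum_{j=0}^M\widehat\Bh_{jk}\widehat\Bh_{jk}^H+N_k\BS_k\Big)^{-1}\widehat\Bh_{0k},\qquad \BS_k=\BZ_k+\rho_k\BI_{N_k},
\end{equation}
with deterministic design parameters $\BZ_k\succeq\mathbf 0$ and $\rho_k>0$. Let $\BD_r=\diag(\Br_k;k\in[K])\in\mathbb C^{N\times K}$. Fusing the local outputs with the row vector $\Balpha\in\mathbb C^{1\times K}$ gives the SINR
\begin{equation}\label{Eq_SINR}
\gamma(\Balpha)=\frac{|\Balpha\BD_r^H\widetilde\Bh_0|^2}
{\Balpha\BD_r^H\big(\sum_{j=1}^M\widetilde\Bh_j\widetilde\Bh_j^H+\BW+\sigma^2\BI\big)\BD_r\Balpha^H}.
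\end{equation}
Linear fusion with optimal coefficients (LFOC) maximizes \eqref{Eq_SINR} over $\Balpha$. Linear fusion with suboptimal coefficients (LFSC) uses
\begin{equation}\label{Eq_LFSC}
\Balpha=\widehat\Bh_0^H\BD_r\Big(\BD_r^H\Big(\sum_{j=0}^M\widehat\Bh_j\widehat\Bh_j^H+\BD_W+\sigma^2\BI\Big)\BD_r\Big)^{-1}.
\end{equation}
Linear fusion with constant coefficients (LFCC) uses a deterministic $\Balpha\ne\mathbf 0$, which may depend on $N$. The three SINRs are denoted by $\gamma^{\mathrm{lfoc}}$, $\gamma^{\mathrm{lfsc}}$, and $\gamma^{\mathrm{lfcc}}$.

\section{Asymptotic SINR Analysis}\label{Sec_SINR}
We let $N\to\infty$ with $K$, $\sigma^2$, and $\tilde\sigma_k^2$ fixed, under the following assumptions.

\noindent\textbf{A.1.} $c\le N_k/M\le C$ for $k\in[K]$.

\noindent\textbf{A.2.} $c\BI\preceq\BR_j\preceq C\BI$ for $j\in[M]_0$.

\noindent\textbf{A.3.} $c\BI\preceq\BS_k\preceq C\BI$ for $k\in[K]$.

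The first two are those of \cite{Zhuang}. The third follows from the corresponding assumption there, namely a constant $\rho_k>0$ and a bounded $\BZ_k\succeq\mathbf 0$.

With $\BL=\diag(N_k^{-1/2}\BI_{N_k};k\in[K])$, define
\begin{equation}
\begin{gathered}
\Bx_j=\BL\widehat\Bh_j,\qquad \By_j=\BL\widetilde\Bh_j,\qquad \BX_j=\diag(\Bx_{jk};k\in[K])\in\mathbb C^{N\times K},\\
\BS=\diag(\BS_k;k\in[K]),\qquad \BB_0=\BL(\BW+\sigma^2\BI)\BL .
\end{gathered}
\end{equation}
For deterministic $\BP\in\mathbb C^{N\times N}$ and $\BU\in\mathbb C^{K\times K}$, let $\eta_j(\BP)=\E[\BX_j^H\BP\BX_j]$ and $\widetilde\eta_j(\BU)=\E[\BX_j\BU\BX_j^H]$. Explicitly,
\begin{equation}
[\eta_j(\BP)]_{k,l}=\frac{\Tr[\BPhi_j]_{[l,k]}[\BP]_{[k,l]}}{\sqrt{N_kN_l}},\qquad
[\widetilde\eta_j(\BU)]_{[k,l]}=\frac{[\BU]_{k,l}[\BPhi_j]_{[k,l]}}{\sqrt{N_kN_l}}.
\end{equation}
Fix a positive solution of the usual system \cite{Wagner,Zhuang}
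\begin{equation}\label{Eq_FP}
\delta_{jk}=\frac{1}{N_k}\Tr[\BPhi_j]_{[k,k]}\BTheta_k,\qquad
\BTheta_k=\Big(\BS_k+\frac1{N_k}\sum_{i=1}^M\frac{[\BPhi_i]_{[k,k]}}{1+\delta_{ik}}\Big)^{-1},\qquad j\in[M]_0,\ k\in[K].
\end{equation}
Put $\BTheta=\diag(\BTheta_k;k\in[K])$ and
\begin{equation}
\Bd_j=[\delta_{j1},\ldots,\delta_{jK}]^T,\qquad \BF_j=(\BI+\diag(\Bd_j))^{-1},\qquad \Bw_j=\By_j-\BX_j\BF_j\Bd_j .
\end{equation}
In this notation, \eqref{Eq_FP} reads
\begin{equation}\label{Eq_Theta}
\eta_j(\BTheta)=\BF_j^{-1}-\BI,\qquad \BTheta^{-1}=\BS+\sum_{j=1}^M\widetilde\eta_j(\BF_j).
\end{equation}
Let $\BPsi$ solve the linear equation
\begin{equation}\label{Eq_Psi}
\BTheta^{-1}\BPsi\BTheta^{-1}=\BB_0+\sum_{j=1}^M\Big\{\E[\Bw_j\Bw_j^H]+\widetilde\eta_j\big(\BF_j\eta_j(\BPsi)\BF_j\big)\Big\}.
\end{equation}
Lemma \ref{Lem_Det} below shows that both solutions exist. Finally, set
\begin{equation}\label{Eq_Limits}
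\Bv=\Bd_0,\qquad \BJ=\BF_0,\qquad \BDelta=\eta_0(\BPsi).
\end{equation}
A subscript $I$, as in $\BDelta_I$, means that $(\BV_j,\BW)$ is replaced by $(\BI,\BD_W)$ in the definition. In particular, $\By_j$ is then replaced by $\Bx_j$.

\begin{theorem}[{\cite[Theorem 1]{Zhuang}}]\label{Thm}
Suppose that \textbf{A.1}--\textbf{A.3} hold, and let
\begin{equation}
\overline\gamma^{\mathrm{lfoc}}=\Bv^H\BDelta^{-1}\Bv,\qquad
\overline\gamma^{\mathrm{lfsc}}=\frac{(\Bv^H\BDelta_I^{-1}\Bv)^2}{\Bv^H\BDelta_I^{-1}\BDelta\BDelta_I^{-1}\Bv},\qquad
\overline\gamma^{\mathrm{lfcc}}=\frac{|\Balpha\BJ\Bv|^2}{\Balpha\BJ\BDelta\BJ\Balpha^H}.
\end{equation}
Then, for each $\mathrm{fs}\in\{\mathrm{lfoc},\mathrm{lfsc},\mathrm{lfcc}\}$,
\begin{equation}
\gamma^{\mathrm{fs}}-\overline\gamma^{\mathrm{fs}}\xrightarrow{a.s.}0,\qquad
\E\gamma^{\mathrm{fs}}=\overline\gamma^{\mathrm{fs}}+\BO(N^{-1}).
\end{equation}
\end{theorem}
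\textit{Proof:} See Appendix \ref{App_Thm}. \qed

The vector $\Bv$ and the matrix $\BJ$ are defined as in \cite{Zhuang}, whereas $\BDelta$ and $\BDelta_I$ are given there by longer entrywise expressions. The next proposition confirms that Theorem \ref{Thm} is the same statement.

\begin{proposition}\label{Prop}
The entrywise expressions of \cite{Zhuang}, recalled in \eqref{Eq_Orig}, are well defined and equal the entries of $\BDelta$ and $\BDelta_I$.
\end{proposition}
\textit{Proof:} See Appendix \ref{App_Prop}. \qed

\begin{remark}
When all $\tilde\sigma_k^2>0$, \textbf{A.3} also admits the local MMSE parameters $\rho_k=\sigma^2/N_k$ and $\BZ_k=N_k^{-1}[\BD_W]_{[k,k]}$. The lower bound in \textbf{A.3} cannot simply be dropped. With these parameters, $K=1$, $\tilde\sigma_1^2=0$, $\BR_j=\BI$, and $N=2M$, the SINR is $\Bh_0^H(\sum_{j\ge1}\Bh_j\Bh_j^H+\sigma^2\BI)^{-1}\Bh_0$. The null space of the interferers contributes an independent gamma variable with standard deviation $\sqrt M/\sigma^2$.
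\end{remark}

\begin{remark}
The proof also gives $\gamma^{\mathrm{fs}}-\overline\gamma^{\mathrm{fs}}=\Om(N^{-1/2})$. For unnormalized traces, we prove a bias of $\BO(1)$, which is all that Theorem \ref{Thm} requires. We do not recover the finer $\BO(N^{-1/2})$ bias stated in the auxiliary result \cite[Lemma 3]{Zhuang}, and we do not optimize the constants.
\end{remark}

\section{Conclusion}\label{Sec_Con}
We gave a short proof of the SINR approximations for decentralized LMMSE receivers with imperfect CSI. The signal and interference terms of all clusters were read from one block triangular inverse, whose mean was found by exchanging one user at a time. The three fusion schemes then followed from the same elementary rules for products and inverses.

\appendices
\section{Useful Results}\label{App_Useful}
We first record three properties of the model. Since $c\BI\preceq\BD_{T,j}\preceq\BI$ and $\mathbf 0\preceq\BW_j\preceq\BR_j$, we have
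\begin{equation}\label{Eq_P1}
c\BI\preceq\BPhi_j\preceq C\BI,\qquad \|\BV_j\|\le C,\qquad \sigma^2N^{-1}\BI\preceq\BB_0\preceq C\BI .
\end{equation}
Hence, for any two columns $\Bp,\Bq$ of $[\BX_j,\By_j]$ and any deterministic $\BP$,
\begin{equation}\label{Eq_P2}
\|\E[\Bp\Bq^H]\|\le C/N,\qquad |\E[\Bq^H\BP\Bp]|\le C\|\BP\|_*/N .
\end{equation}
The matrices $\BV_j\BPhi_j=\BR_j\BD_{T,j}$ and $\BPhi_j$ have the same diagonal blocks, so
\begin{equation}\label{Eq_P3}
\E[\By_{jk}\Bx_{jk}^H]=\E[\Bx_{jk}\Bx_{jk}^H],\qquad\text{and thus}\qquad \E[\BX_j^H\BTheta\By_j]=\Bd_j .
\end{equation}
These properties remain true with $(\BI,\BD_W)$ in place of $(\BV_j,\BW)$, and we use nothing else about $\BV_j$ and $\BW$. Every lemma below therefore also holds for the quantities with subscript $I$.

\subsection{Stochastic Equivalents}
\begin{definition}
Let $\BT$ be a random matrix whose size does not depend on $N$, and let $\overline\BT=\BO(1)$ be deterministic. We write $\BT\asymp\overline\BT$ if $\BT-\overline\BT=\Om(N^{-1/2})$ and $\E\BT-\overline\BT=\BO(N^{-1})$.
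\end{definition}

\begin{lemma}\label{Lem_Calc}
The relation $\asymp$ is preserved by sums, conjugate transposes, and products. If $\BT\asymp\overline\BT$, $\overline\BT^{-1}=\BO(1)$, and $\BT^{-1}=\Om(N)$, then $\BT^{-1}\asymp\overline\BT^{-1}$.
\end{lemma}
\textit{Proof:} Sums and conjugate transposes are immediate. If $\BT\asymp\overline\BT$ and $\BU\asymp\overline\BU$, then
\[
\BT\BU-\overline\BT\,\overline\BU=(\BT-\overline\BT)\overline\BU+\overline\BT(\BU-\overline\BU)+\Om(N^{-1}),
\]
which gives the product rule. For the inverse, let $\BE=\BI-\BT\overline\BT^{-1}\asymp\mathbf 0$. Since $\BT^{-1}(\BI-\BE)=\overline\BT^{-1}$,
\[
\BT^{-1}=\overline\BT^{-1}(\BI+\BE+\BE^2+\BE^3)+\BT^{-1}\BE^4=\overline\BT^{-1}+\overline\BT^{-1}\BE+\Om(N^{-1}).\tag*{\qed}
\]

\subsection{Gaussian Concentration}
We use two standard facts, valid for each $p\ge1$ with $C_p$ depending only on $p$.
\begin{itemize}
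\item[(G1)] An integrable $C^1$ function $f$ of a standard Gaussian vector satisfies $\E|f-\E f|^p\le C_p\E\|\nabla f\|^p$ \cite[Theorem 2.2]{Pisier}.
\item[(G2)] An $n\times m$ matrix $\BU$ with independent standard Gaussian entries satisfies $\E\|\BU\|^p\le C_p(n+m)^{p/2}$ (integrate the tail bound in \cite[Theorem 4.4.5]{Vershynin}).
\end{itemize}
The complex versions follow by separating real and imaginary parts.

Write $\widehat\Bh_j=\BPhi_j^{1/2}\Bzeta_j$ with independent $\Bzeta_j\sim\mathcal{CN}(\mathbf 0,\BI)$. We call a matrix $\BT$ of any size \emph{regular} if it is a $C^1$ function of the real coordinates of $(\Bzeta_0,\ldots,\Bzeta_M)$ and
\[
\BT=\Om(1),\qquad \sup_{\|\Bu\|=1}\|\partial_\Bu\BT\|=\Om(N^{-1/2}),
\]
where $\partial_\Bu$ is the directional derivative. Bounded deterministic matrices are regular. By the product rule, regularity is preserved by sums, products, conjugate transposes, taking submatrices, and assembling a bounded number of blocks. Since $\partial_\Bu\BT^{-1}=-\BT^{-1}(\partial_\Bu\BT)\BT^{-1}$, it is also preserved by inversion if $\BT$ is everywhere invertible and $\BT^{-1}=\Om(1)$.

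\begin{lemma}\label{Lem_Conc}
Uniformly in $j,t\in[M]_0$, the matrices $\BX_j$, $\By_j$, $\sum_{i=1}^t\BX_i\BX_i^H$, and $\sum_{i=1}^t\By_i\By_i^H$ are regular. Every regular matrix $\BT$ of fixed size satisfies $\BT\asymp\E\BT$.
\end{lemma}
\textit{Proof:} The listed matrices are obtained by the operations above from $[\Bx_0,\ldots,\Bx_M]$ and $[\By_0,\ldots,\By_M]$. Let $\BU$ be either of these two. It is linear in the $\Bzeta_j$, and \eqref{Eq_P1} bounds the Frobenius norm of $\partial_\Bu\BU$ by $CN^{-1/2}$. Its columns are independent circular Gaussian vectors with covariances at most $(C/N)\BI$. We can therefore add an independent centered Gaussian matrix $\BU'$ so that $\BU+\BU'$ has independent $\mathcal{CN}(0,C/N)$ entries. Jensen's inequality and (G2) give $\E\|\BU\|^p\le\E\|\BU+\BU'\|^p=\BO(1)$. The last claim is (G1) applied to each entry of $\BT$. \qed

\subsection{The Deterministic Equations}
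\begin{lemma}\label{Lem_Det}
System \eqref{Eq_FP} has a positive solution. For any such solution, $c\le\delta_{jk}\le C$, equation \eqref{Eq_Psi} has a unique solution, and
\[
c\BI\preceq\BTheta\preceq C\BI,\qquad \mathbf 0\preceq\BPsi\preceq C\BI,\qquad c\BI\preceq\BDelta\preceq C\BI .
\]
\end{lemma}
\textit{Proof:} For arbitrary $\delta_{ik}\ge0$, the matrix inverted in \eqref{Eq_FP} lies between $c\BI$ and $C\BI$. The right side of the equation for $\delta_{jk}$ is thus continuous with values in a fixed interval $[c,C]$. This gives the bounds on $\delta_{jk}$ and $\BTheta$, and existence follows from Brouwer's theorem.

Equation \eqref{Eq_Psi} is $\BPsi=\BPsi_0+\cL(\BPsi)$, where
\[
\BPsi_0=\BTheta\Big(\BB_0+\sum_{j=1}^M\E[\Bw_j\Bw_j^H]\Big)\BTheta,\qquad
\cL(\BP)=\sum_{j=1}^M\BTheta\,\widetilde\eta_j\big(\BF_j\eta_j(\BP)\BF_j\big)\BTheta .
\]
By \eqref{Eq_P1} and \eqref{Eq_P2}, $\mathbf 0\preceq\BPsi_0\preceq C\BI$. The linear map $\cL$ preserves $\preceq$. By \eqref{Eq_Theta}, $\BF_j\eta_j(\BTheta)\BF_j=\BF_j-\BF_j^2\preceq(1-c)\BF_j$, so
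\[
\cL(\BTheta)\preceq(1-c)\BTheta(\BTheta^{-1}-\BS)\BTheta\preceq(1-c)\BTheta .
\]
Consequently, $\mathbf 0\preceq\cL^m(\BP)\preceq C\|\BP\|(1-c)^m\BI$ for all $\BP\succeq\mathbf 0$ and $m\ge0$. Such matrices span $\mathbb C^{N\times N}$, so $\cL$ has no nonzero fixed point. The unique solution is $\BPsi=\sum_{m\ge0}\cL^m(\BPsi_0)$, and $\BPsi_0\preceq\BPsi\preceq C\BI$. In particular, $\BDelta\preceq C\BI$.

The two terms of $\Bw_{jk}=(\By_{jk}-\Bx_{jk})+(1+\delta_{jk})^{-1}\Bx_{jk}$ are uncorrelated by \eqref{Eq_P3}. Hence $\E\|\Bw_{jk}\|^2\ge c$ and $\Tr[\BPsi]_{[k,k]}\ge\Tr[\BPsi_0]_{[k,k]}\ge cM$. For $\Ba\in\mathbb C^K$, the covariance of $\BX_0\Ba$ is at least $(c/N)\diag(|a_k|^2\BI_{N_k};k\in[K])$. Therefore,
\[
\Ba^H\BDelta\Ba=\E[(\BX_0\Ba)^H\BPsi\BX_0\Ba]\ge\frac cN\sum_{k=1}^K|a_k|^2\Tr[\BPsi]_{[k,k]}\ge c\|\Ba\|^2.\tag*{\qed}
\]

\subsection{Approximation of the Resolvents}
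Define
\begin{equation}
\BH=\BS+\sum_{j=1}^M\BX_j\BX_j^H,\qquad \BQ=\BH^{-1},\qquad \BB=\BB_0+\sum_{j=1}^M\By_j\By_j^H .
\end{equation}
The matrix $\BQ$ is block diagonal, and $\|\BQ\|\le C$ because $\BH\succeq\BS$. By Lemma \ref{Lem_Conc}, $\BH$, $\BQ$, and $\BB$ are regular. The next lemma is the core of the proof.

\begin{lemma}\label{Lem_Main}
$\|\E\BQ-\BTheta\|_*=\BO(1)$ and $\|\E[\BQ\BB\BQ]-\BPsi\|_*=\BO(1)$.
\end{lemma}
\textit{Proof:} See Appendix \ref{App_Main}. \qed

\section{Proof of Theorem \ref{Thm}}\label{App_Thm}
\subsection{Reduction to $K$ Dimensions}
Let
\[
\Bg=\BX_0^H\BQ\Bx_0,\qquad \widetilde\Bg=\BX_0^H\BQ\By_0,\qquad \BG=\BX_0^H\BQ\BB\BQ\BX_0,\qquad \widehat\BJ=(\BI+\diag(\Bg))^{-1}.
\]
The entries of $\Bg$ are nonnegative. Since $\BB\succeq\sigma^2N^{-1}\BI$,
\begin{equation}\label{Eq_Crude}
\BG\succeq\frac{\sigma^2}{N\|\BH\|^2}\diag(\|\Bx_{0k}\|^2;k\in[K]),\qquad \|\Bg\|\ge\frac{\|\Bx_{01}\|^2}{\|\BH\|}.
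\end{equation}
In particular, $\BG$ is almost surely positive definite, and the same holds for $\BG_I$.

The Sherman--Morrison formula gives $\BD_r=\BL\BQ\BX_0\widehat\BJ$, so \eqref{Eq_SINR} becomes
\begin{equation}\label{Eq_Ratio}
\gamma(\Balpha)=\frac{|\Ba^H\widetilde\Bg|^2}{\Ba^H\BG\Ba},\qquad \Ba=\widehat\BJ\Balpha^H .
\end{equation}
By the Cauchy--Schwarz inequality, $\gamma^{\mathrm{lfoc}}=\widetilde\Bg^H\BG^{-1}\widetilde\Bg$. For LFSC, \eqref{Eq_LFSC} gives $\Ba=(\BG_I+\Bg\Bg^H)^{-1}\Bg$, a positive multiple of $\BG_I^{-1}\Bg$. As \eqref{Eq_Ratio} is invariant under scaling of $\Ba$, we may take $\Ba=\BG_I^{-1}\Bg$ for LFSC and $\|\Balpha\|=1$ for LFCC.

\subsection{Approximation of the Three SINRs}
The quantities $\Bg$, $\widetilde\Bg$, $\BG$, and $\BG_I$ are regular and of fixed size, so each is equivalent to its mean. User $0$ is independent of $(\BQ,\BB)$. When computing these means, we may thus replace $\BQ$ by $\E\BQ$ and $\BQ\BB\BQ$ by $\E[\BQ\BB\BQ]$. By Lemma \ref{Lem_Main} and \eqref{Eq_P2}, further replacing them by $\BTheta$ and $\BPsi$ costs $\BO(N^{-1})$. With \eqref{Eq_P3} and \eqref{Eq_Limits}, we obtain
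\begin{equation}
\Bg\asymp\Bv,\qquad \widetilde\Bg\asymp\Bv,\qquad \BG\asymp\BDelta,\qquad \BG_I\asymp\BDelta_I .
\end{equation}

By \eqref{Eq_P1}, $\|\Bx_{0k}\|^2$ stochastically dominates $c/N$ times a gamma variable of shape $N_k$. The moment of order $-p$ of that variable is $\Gamma(N_k-p)/\Gamma(N_k)=\BO(N^{-p})$, so $\|\Bx_{0k}\|^{-1}=\Om(1)$. Then \eqref{Eq_Crude} shows that $\BG^{-1}$ and $\BG_I^{-1}$ are $\Om(N)$ and that $\|\Bg\|^{-1}=\Om(1)$. Also, $\|\widehat\BJ\|\le1$. Lemmas \ref{Lem_Calc} and \ref{Lem_Det} now give
\[
\BG^{-1}\asymp\BDelta^{-1},\qquad \BG_I^{-1}\asymp\BDelta_I^{-1},\qquad \widehat\BJ\asymp\BJ ,
\]
and the product rule yields $\gamma^{\mathrm{lfoc}}\asymp\overline\gamma^{\mathrm{lfoc}}$.

For the other two schemes, $\Ba\asymp\overline\Ba$, where $\overline\Ba=\BDelta_I^{-1}\Bv$ for LFSC and $\overline\Ba=\BJ\Balpha^H$ for LFCC. In both cases, $\overline\Ba^H\BDelta\overline\Ba\ge c$ by Lemma \ref{Lem_Det}. Moreover, $\|\Ba\|^{-1}$ is at most $\|\BG_I\|/\|\Bg\|$ for LFSC and at most $1+\|\Bg\|$ for LFCC. Hence
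\[
(\Ba^H\BG\Ba)^{-1}\le\|\BG^{-1}\|\,\|\Ba\|^{-2}=\Om(1),
\]
and Lemma \ref{Lem_Calc} shows that \eqref{Eq_Ratio} is equivalent to $|\overline\Ba^H\Bv|^2/(\overline\Ba^H\BDelta\overline\Ba)$.

We have proved $\gamma^{\mathrm{fs}}\asymp\overline\gamma^{\mathrm{fs}}$ for all three schemes. This contains the statement on the mean. It also gives $\E|\gamma^{\mathrm{fs}}-\overline\gamma^{\mathrm{fs}}|^4=\BO(N^{-2})$, so the almost sure convergence follows from Markov's inequality and the Borel--Cantelli lemma. \qed

\section{Proof of Lemma \ref{Lem_Main}}\label{App_Main}
\subsection{One Matrix for Both Quantities}
For $N\times N$ matrices $\BH'$ and $\BB'$, let
\begin{equation}\label{Eq_Tri}
\cT(\BH',\BB')=\begin{bmatrix}\BH'&-\BB'\\ \mathbf 0&\BH'\end{bmatrix},\qquad\text{so that}\qquad
\cT(\BH',\BB')^{-1}=\begin{bmatrix}\BH'^{-1}&\BH'^{-1}\BB'\BH'^{-1}\\ \mathbf 0&\BH'^{-1}\end{bmatrix}
\end{equation}
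when $\BH'$ is invertible. It suffices to prove
\[
\|\E[\cT(\BH,\BB)^{-1}]-\cM\|_*=\BO(1),\qquad \cM=\begin{bmatrix}\BTheta&\BPsi\\ \mathbf 0&\BTheta\end{bmatrix}.
\]
Each user contributes a term of rank at most $2K+1$:
\[
\cT(\BH,\BB)=\cT(\BS,\BB_0)+\sum_{j=1}^M\cU_j\cV_j^H,\qquad
\cU_j=\begin{bmatrix}\BX_j&\By_j&\mathbf 0\\ \mathbf 0&\mathbf 0&\BX_j\end{bmatrix},\quad
\cV_j=\begin{bmatrix}\BX_j&\mathbf 0&\mathbf 0\\ \mathbf 0&-\By_j&\BX_j\end{bmatrix}.
\]
We will exchange this term for the deterministic matrix
\begin{equation}\label{Eq_D}
\cD_j=\E[\cU_j\overline\BA_j^{-1}\cV_j^H],\qquad \overline\BA_j=\BI+\E[\cV_j^H\cM\cU_j].
\end{equation}
By \eqref{Eq_Theta} and \eqref{Eq_P3},
\[
\overline\BA_j=\begin{bmatrix}\BF_j^{-1}&\Bd_j&\eta_j(\BPsi)\\ \mathbf 0&1&-\Bd_j^H\\ \mathbf 0&\mathbf 0&\BF_j^{-1}\end{bmatrix},\qquad
\overline\BA_j^{-1}=\begin{bmatrix}\BF_j&-\BF_j\Bd_j&-\BF_j(\eta_j(\BPsi)+\Bd_j\Bd_j^H)\BF_j\\ \mathbf 0&1&\Bd_j^H\BF_j\\ \mathbf 0&\mathbf 0&\BF_j\end{bmatrix}.
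\]
Both are $\BO(1)$ by Lemma \ref{Lem_Det}, so $\|\cD_j\|\le C/N$ by \eqref{Eq_P2}. Multiplying out gives
\[
\cU_j\overline\BA_j^{-1}\cV_j^H=\cT\big(\BX_j\BF_j\BX_j^H,\ \Bw_j\Bw_j^H+\BX_j\BF_j\eta_j(\BPsi)\BF_j\BX_j^H\big).
\]
Taking expectations and using \eqref{Eq_Theta} and \eqref{Eq_Psi}, we get the exact identity
\begin{equation}\label{Eq_Exact}
\cT(\BS,\BB_0)+\sum_{j=1}^M\cD_j=\cT(\BTheta^{-1},\BTheta^{-1}\BPsi\BTheta^{-1})=\cM^{-1}.
\end{equation}

\subsection{Exchanging One User at a Time}
For $t\in[M]_0$, define
\[
\cG_t=\Big(\cT(\BS,\BB_0)+\sum_{1\le j\le t}\cU_j\cV_j^H+\sum_{j>t}\cD_j\Big)^{-1},\qquad e_t=\|\E\cG_t-\cM\|_* .
\]
Then $\cG_M=\cT(\BH,\BB)^{-1}$, and $e_0=0$ by \eqref{Eq_Exact}. We must show that $e_M=\BO(1)$.

Fix $t\in[M]$, write $\cU=\cU_t$ and $\cV=\cV_t$, and let $\cR$ be defined like $\cG_t$ with the term $j=t$ deleted. Thus, $\cR$ is independent of $(\cU,\cV)$. Each of $\cG_t$, $\cG_{t-1}$, and $\cR$ is the inverse of some $\cT(\BH',\BB')$ with $\BH'\succeq\BS$, where $\BH'$ and $\BB'$ are regular by Lemma \ref{Lem_Conc}. By \eqref{Eq_Tri}, all three are regular, uniformly in $t$.

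With $\BA=\BI+\cV^H\cR\,\cU$, the Woodbury identity gives $\BA^{-1}=\BI-\cV^H\cG_t\cU$ and
\begin{equation}\label{Eq_Up}
\cG_t=\cR-\cR\,\cU\BA^{-1}\cV^H\cR .
\end{equation}
Since $\|\cD_t\|\le C/N$, two applications of the resolvent identity give
\begin{equation}\label{Eq_Down}
\cG_{t-1}=\cR-\cR\cD_t\cG_{t-1}=\cR-\cR\cD_t\cR+\Om(N^{-2}).
\end{equation}
By \eqref{Eq_D} and independence, $\E[\cR\cD_t\cR]=\E[\cR\,\cU\overline\BA_t^{-1}\cV^H\cR]$.

Take a deterministic $2N\times2N$ matrix $\cP$ with $\|\cP\|\le1$, and put $\BP=\cV^H\cR\cP\cR\,\cU$. The matrices $\BA$, $\BA^{-1}$, and $\BP$ are regular and of fixed size, uniformly in $t$ and $\cP$. Subtracting \eqref{Eq_Down} from \eqref{Eq_Up}, we obtain
\begin{equation}\label{Eq_Step}
\begin{split}
\E\Tr\cP(\cG_t-\cG_{t-1})&=\E\Tr\big[(\overline\BA_t^{-1}-\BA^{-1})\BP\big]+\BO(N^{-1})\\
&=\E\Tr\big[\overline\BA_t^{-1}(\BA-\overline\BA_t)\BA^{-1}\BP\big]+\BO(N^{-1})\\
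&\overset{(a)}{=}\Tr\big[\overline\BA_t^{-1}(\E\BA-\overline\BA_t)\,\E[\BA^{-1}]\,\E\BP\big]+\BO(N^{-1}),
\end{split}
\end{equation}
where $(a)$ uses Lemma \ref{Lem_Conc} and the product rule of Lemma \ref{Lem_Calc}. The factors $\overline\BA_t^{-1}$, $\E[\BA^{-1}]$, and $\E\BP$ are bounded. For the remaining factor, independence and \eqref{Eq_P2} give
\[
\|\E\BA-\overline\BA_t\|=\big\|\E[\cV^H(\E\cR-\cM)\cU]\big\|\le\frac CN\|\E\cR-\cM\|_*\le\frac CN(1+e_{t-1}).
\]
The last inequality holds because $\|\E\cR-\E\cG_{t-1}\|_*\le2N\,\E\|\cR\cD_t\cG_{t-1}\|\le C$.

Taking the supremum over $\cP$ in \eqref{Eq_Step} yields
\begin{equation}
e_t\le e_{t-1}+\frac CN(1+e_{t-1}).
\end{equation}
Therefore, $1+e_M\le(1+C/N)^M=\BO(1)$ by \textbf{A.1}. \qed

\section{Proof of Proposition \ref{Prop}}\label{App_Prop}
This appendix only translates notation and is not used in Appendices \ref{App_Useful}--\ref{App_Main}. It suffices to treat $\BDelta$, since in \cite{Zhuang} the matrix $\BDelta_I$ is also obtained by substituting $(\BI,\BD_W)$ for $(\BV_j,\BW)$.

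We first recall the expressions of \cite[Theorem 1 and Lemma 3]{Zhuang}. Fix $k,l\in[K]$ and let $n=\sqrt{N_kN_l}$, $f_{jk}=(1+\delta_{jk})^{-1}$, and $\BU=[\BW+\sigma^2\BI]_{[k,l]}$. Define
\[
\ell_i(\BP)=n^{-1}\Tr[\BPhi_i]_{[l,k]}\BTheta_k\BP\BTheta_l\quad(i\in[M]_0),\qquad
\Blambda(\BP)=[\ell_1(\BP),\ldots,\ell_M(\BP)]^T .
\]
Let $\BOmega_j^{AA},\BOmega_j^{BA},\BOmega_j^{AB},\BOmega_j^{BB}$ be the $(k,l)$ blocks of $\BPhi_j$, $\BV_j\BPhi_j$, $\BPhi_j\BV_j^H$, $\BV_j\BPhi_j\BV_j^H$, respectively. For each of the four labels $\bullet$, define a row vector and a matrix by
\[
[\widetilde\Blambda_\bullet]_j=\ell_0(\BOmega_j^\bullet),\qquad [\BLambda_\bullet]_{i,j}=n^{-1}\ell_i(\BOmega_j^\bullet),\qquad i,j\in[M].
\]
Set $\widetilde\BF_k=\diag(f_{jk};j\in[M])$, $\BD_k=\diag(\delta_{jk};j\in[M])$, $\BGamma=\BLambda_{AA}$, and $\BXi=(\BI-\BGamma\widetilde\BF_k\widetilde\BF_l)^{-1}$. By \eqref{Eq_P3}, the matrices called $\BD_{A,B,k}$ and $\BD_{B,A,k}$ in \cite{Zhuang} both equal $\BD_k$. The $(k,l)$ entry given there is $n^{-2}\overline\Upsilon+n^{-1}\overline\Pi$, where
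\begin{equation}\label{Eq_Orig}
\begin{split}
\overline\Upsilon&=n\,\ell_0(\BU)+\widetilde\Blambda_{AA}\widetilde\BF_k\widetilde\BF_l\BXi\Blambda(\BU),\\
\overline\Pi&=\big[\widetilde\Blambda_{BB}-\widetilde\Blambda_{BA}\BD_l\widetilde\BF_l-\widetilde\Blambda_{AB}\BD_k\widetilde\BF_k\big]\mathbf 1\\
&\quad+\widetilde\Blambda_{AA}\widetilde\BF_k\widetilde\BF_l\BXi\big[\BLambda_{BB}-\BLambda_{BA}\BD_l\widetilde\BF_l-\BLambda_{AB}\BD_k\widetilde\BF_k+\BD_k\BD_l\big]\mathbf 1,
\end{split}
\end{equation}
and $\mathbf 1$ is the all-ones vector.

To see that $\BXi$ exists, suppose that $\Bmu=\BGamma\widetilde\BF_k\widetilde\BF_l\Bmu$. Let $\BP$ vanish outside its $(k,l)$ block, which we set to $n^{-1}\sum_jf_{jk}f_{jl}\mu_j\BTheta_k\BOmega_j^{AA}\BTheta_l$. Then $[\eta_i(\BP)]_{k,l}=\mu_i$ for $i\in[M]$, so $\cL(\BP)=\BP$. The proof of Lemma \ref{Lem_Det} gives $\BP=\mathbf 0$, and hence $\Bmu=\mathbf 0$.

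Now put
\[
\BE=\frac1n\Big(\BU+\sum_{j=1}^M\big[\BOmega_j^{BB}-\delta_{jl}f_{jl}\BOmega_j^{BA}-\delta_{jk}f_{jk}\BOmega_j^{AB}\big]\Big),\qquad
\mu_j=[\eta_j(\BPsi)]_{k,l}+\delta_{jk}\delta_{jl}.
\]
Expanding $\E[\Bw_{jk}\Bw_{jl}^H]$ in the $(k,l)$ block of \eqref{Eq_Psi} gives
\[
[\eta_i(\BPsi)]_{k,l}=\ell_i(\BE)+\frac1n\sum_{j=1}^Mf_{jk}f_{jl}\mu_j\,\ell_i(\BOmega_j^{AA}),\qquad i\in[M]_0 .
\]
The equations for $i\in[M]$ give $\Bmu=\BXi(\Blambda(\BE)+\BD_k\BD_l\mathbf 1)$. The equation for $i=0$ then reads
\[
[\BDelta]_{k,l}=\ell_0(\BE)+n^{-1}\widetilde\Blambda_{AA}\widetilde\BF_k\widetilde\BF_l\BXi\big(\Blambda(\BE)+\BD_k\BD_l\mathbf 1\big).
\]
Inserting the definition of $\BE$ and using the linearity of $\ell_0$ and $\Blambda$, the right side equals $n^{-2}\overline\Upsilon+n^{-1}\overline\Pi$. \qed

\end{document}
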